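# Exponential Growth of Length and Curvature for Gravity Stokes Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two Stokes fluids of different densities moving under gravity in a horizontally periodic domain, with the denser fluid on top. The height of the interface grows at most linearly in time, and its length and curvature grow at most exponentially. We prove that all three rates are attained, simultaneously, by a $C^k$ solution for every finite $k\ge2$. For $C^\infty$ solutions we obtain linear growth of the height, exponential growth of the curvature, and any prescribed subexponential lower bound on the length. In our examples a pair of rising drops draws a finger out of a layer of light fluid, so the interface has several components.

## 1. Introduction

This paper concerns the long-time behavior of the two-phase gravity Stokes system on $\mathbb T\times\mathbb R$, where $\mathbb T=[-\pi,\pi)$:
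$$
\begin{cases}
-\Delta u+\nabla p=-(0,\rho^\pm)^T,\quad \nabla\cdot u=0 &\text{in }\Omega^\pm(t),\\
[\![u]\!]=0,\quad [\![(\nabla u+\nabla u^T-p\,\mathrm{Id})n]\!]=0 &\text{on }\Gamma_t,\\
\partial_t z=u(z,t)&\text{on }\Gamma_t .
\end{cases}\tag{1.1}
$$
We take $\rho^\pm=\pm1$. The interface $\Gamma_t=\partial\Omega^\pm(t)$, parametrized by $z$, is a finite union of disjoint simple closed curves in $\mathbb T\times\mathbb R$. We work in the unstable regime, where the heavy phase $\Omega^+$ contains $\{x_2\gg1\}$ and the light phase $\Omega^-$ contains $\{x_2\ll-1\}$. The density $\rho=\mathbf 1_{\Omega^+}-\mathbf 1_{\Omega^-}$ solves the Stokes-Transport system
$$
\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=\nabla^\perp\Delta^{-2}\partial_1\rho,\qquad\nabla^\perp=(-\partial_2,\partial_1).\tag{1.2}
$$

System (1.2) describes sedimentation without inertia [12]. For its well-posedness in various domains, see [6, 11, 17]. Gancedo, Granero-Belinchón and Salguero [9, 10] developed a contour dynamics approach to (1.1) and proved that $C^{1,\alpha}$ interfaces of any size stay regular for all time. It is then natural to ask how fast they can grow. Set
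$$
M(t)=\max_{\Gamma_t}|x_2|,\qquad L(t)=\text{length of }\Gamma_t,\qquad \mathcal K(t)=\text{maximal curvature of }\Gamma_t .
$$
Every $C^2$ solution satisfies (see Proposition 2.3)
$$
M(t)\le C(1+t),\qquad L(t)+\mathcal K(t)\le Ce^{Ct}.\tag{1.3}
$$

The known lower bounds are far smaller. Gancedo, Granero-Belinchón, Hu, Salguero and Yao [8] proved that a connected, non-flat interface with two symmetries satisfies
$$
\limsup_{t\to\infty}t^{-1/17+\epsilon}\big(L(t)+\mathcal K(t)\big)=\infty\quad\text{for every }\epsilon>0,
$$
and their simulations suggest linear growth of the length. Their theorem does not say which of the two quantities grows. It rests on the monotonicity of the potential energy, as do the algebraic lower bounds of Kiselev and Yao [15] for porous media and of Park [19] for Boussinesq patches.

Our first main result shows that none of the rates in (1.3) can be improved.

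**Theorem 1.1.** *There are constants $c,\gamma>0$ with the following property. Let $k\in\{2,3,\dots\}\cup\{\infty\}$, and let $\omega(t)=o(t)$ as $t\to\infty$. Then there exist a positive function $h_0\in C^k(\mathbb T)$ and a set $D_0$, consisting of two smooth Jordan domains with disjoint closures strictly above the graph of $h_0$, for which the following holds. Let $\rho_0$ be odd in $x_2$, with*
$$
\rho_0=-1\ \text{ on }\{0<x_2<h_0(x_1)\}\cup D_0,\qquad \rho_0=1\ \text{ elsewhere in }\{x_2>0\}.
$$
*Then the corresponding global $C^k$ solution of (1.1) satisfies, for all large $t$,*
$$
M(t)\ge ct,\qquad \mathcal K(t)\ge C^{-1}e^{\gamma t},\qquad
L(t)\ge\begin{cases}C^{-1}e^{\gamma t/(2k+1)},&k<\infty,\\ C^{-1}e^{\omega(t)},&k=\infty.\end{cases}
$$
*All three bounds hold for the component of $\Gamma_t$ that starts as the graph of $h_0$.*

**Remark 1.2.**

1. The line $x_2=0$ acts as a free-slip wall. The theorem can therefore be read as a statement on the Rayleigh–Taylor problem for a light layer of finite depth, with two light drops above it.
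2. The scaling $\rho(Nx,t/N)$, $N\in\mathbb N$, gives examples, with smaller constants $c,\gamma$, whose initial interface lies arbitrarily close to $\{x_2=0\}$. For even $N$ they have both symmetries used in [8].
3. Our data are specially constructed and their interface is not connected. Theorem 1.1 therefore does not contain the result of [8]. The optimal rates for a connected interface between two infinitely deep fluids remain open.

The growth is driven by a traveling wave, which is our second main result.

**Theorem 1.3.** *There exist $c>0$ and a smooth Jordan domain $D_+$, with closure in $\{x_1>0,\ |x|<1\}$, for which the following holds. Let $D$ be the union of $D_+$ and its reflection in $\{x_1=0\}$. Let $u$ be the velocity generated by $\rho=1-2\cdot\mathbf 1_D$, and put $U=u-ce_2$. Then:*

1. *$U$ is tangent to $\partial D$ and does not vanish there. In particular, $D$ rises with speed $c$ without changing shape.*
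2. *$U(0)=0$ and $\nabla U(0)=\operatorname{diag}(-\gamma,\gamma)$ for some $\gamma>0$.*
3. *$U_2(0,x_2)<0$ for all $x_2<0$.*

The classical traveling wave for (1.2) is the round drop of Hadamard and Rybczyński; see [1, 16, 17]. Its stagnation points lie on its boundary, and perturbations form tails and cavities there. In Theorem 1.3 the boundary carries no stagnation point, which lets us control the drops for all time. We obtain them from the round drop by raising the level of the stream function, as Norbury [18] did for Hill's vortex.

The proof of Theorem 1.1 borrows several further ideas. Persistent hyperbolic points produce fast growth in the Euler equation in the work of Kiselev and Šverák [14] and of Kiselev and Li [13]. Choi and Jeong [5] proved filamentation behind a traveling dipole, and linear growth of the perimeter of vortex patches is shown in [2, 7]. Stretching a curve that oscillates along a stable manifold goes back to Yomdin [20]; see [3] for $C^\infty$ versions. In those last two works the dynamics is prescribed. Here the curve generates its own velocity, which is not even $C^2$ at the hyperbolic point. Our main task is to show that a smooth interface can nevertheless touch the stable manifold to high order.

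Section 2 collects basic estimates. Section 3 proves Theorem 1.1, using Theorem 1.3 and a persistence result for the drops. These two results are proved in Sections 4 and 5.

## 2. Preliminaries on the Stokes-Transport System

### 2.1. The Velocity Kernel

Let
$$
G(x)=\frac1{2\pi}\sum_{n\ge1}\frac{1+n|x_2|}{n^2}e^{-n|x_2|}\sin nx_1,\qquad S=\nabla^\perp G,\qquad V[f]=S*f .
$$
Then $\Delta^2G=-2\partial_1\delta_0$. If $\rho+2f$ depends only on $x_2$, the velocity in (1.2) is $u=V[f]$; see [9].

The function $G_0(x)=-\frac1{2\pi}x_1\log|x|$ solves the same equation in $\mathbb R^2$, so $G-G_0$ is smooth near $0$. We put $S_0=\nabla^\perp G_0$. It follows that
$$
|S|\le C\log\frac2{|x|},\quad|\nabla^{j+1}S|\le \frac{C_j}{|x|^{j+1}}\quad(|x|\le1),\qquad |\nabla^jS|\le C_je^{-|x_2|/2}\quad(|x|\ge1).\tag{2.1}
$$

**Lemma 2.1.** *If $|f|\le1$, then $\|V[f]\|_{C^{1,1/2}}\le C$ and*
$$
|V[f](x)|+|\nabla V[f](x)|\le C\Big(\int e^{-|x_2-y_2|/2}|f(y)|\,dy\Big)^{1/2}.
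$$

*Proof.* By (2.1), $S,\nabla S\in L^1$ and $\|\nabla S(\cdot+h)-\nabla S\|_{L^1}\le C|h|^{1/2}$. This gives the first bound. For the second, use $\int_{B}|f(y)||x-y|^{-1}dy\le C(\int_B|f|)^{1/2}$ on $B=B_1(x)$, and the exponential decay elsewhere. ∎

### 2.2. Contour Dynamics and Upper Bounds

Parametrize each component of the interface by a copy of $\mathbb T$, with the light fluid on its left. Write $\dot z=\partial_\alpha z$ and $a\wedge b=a_1b_2-a_2b_1$. As in [8, Section 5], system (1.1) becomes
$$
\partial_tz=F(z),\qquad F(z)(\alpha)=u(z(\alpha))=-\int G(z(\alpha)-z(\beta))\,\dot z(\beta)\,d\beta.\tag{2.2}
$$

**Lemma 2.2.** *Let $m\ge1$.*

1. *$F$ is a smooth map from the open set of $C^m$ embeddings into $C^m$.*
2. *For $m\ge2$, $\|F(z)\|_{C^m}\le C(1+\|z\|_{C^m})$, where $C$ depends only on $\|z\|_{C^{m-1}}$ and the arc-chord constant.*
3. *$F'(z)\eta=\nabla u(z)\eta+\mathcal C\eta$, where $\mathcal C\eta(\alpha)=\int S(z(\alpha)-z(\beta))\,\eta(\beta)\wedge\dot z(\beta)\,d\beta$. If $z$ is smooth, then $\nabla u(z)$ is smooth in $\alpha$ and $\mathcal C$ is compact on $C^m$.*

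*Proof.* For $a\in\mathbb R^2$ we have
$$
\nabla u(z(\alpha))\,a=\int S(z(\alpha)-z(\beta))\,\dot z(\beta)\wedge a\,d\beta,\tag{2.3}
$$
and $a=\dot z(\alpha)$ gives $\partial_\alpha F$. Interactions between different components have smooth kernels. On a single component, substitute $\beta=\alpha+\tau$ and differentiate $m-1$ more times in $\alpha$. With the notation $[f]=f(\alpha)-f(\beta)$, the resulting integrands are
$$
\nabla^jS([z])\big([z^{(i_1)}],\dots,[z^{(i_j)}]\big)\ z^{(l+1)}(\beta)\wedge z^{(l'+1)}(\alpha),\qquad i_1+\dots+i_j+l+l'=m-1 .
$$
Each difference is $O(|\tau|)$ and offsets one derivative of $S$. So each integrand is $O(1+|\log|\tau||)$, and for $m\ge2$ the norm $\|z\|_{C^m}$ is needed for at most one factor. Derivatives with respect to $z$ produce terms of the same form. This proves (1) and (2).

The formula in (3) follows from (2.2) by an integration by parts. The same differentiation shows that (2.3) is smooth when $z$ is. It also writes $\partial_\alpha^m\mathcal C\eta$ as a sum of integral operators applied to $\eta,\dots,\eta^{(m)}$. Their kernels are continuous off the diagonal and at most logarithmically singular, so they are compact on $C^0$. ∎

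**Proposition 2.3.** *For $m\ge1$, every $C^m$ interface generates a unique global $C^m$ solution of (2.2). If $m\ge2$, then (1.3) holds.*

*Proof.* Local existence and uniqueness follow from Lemma 2.2(1). By Lemma 2.1, $M$ grows at most linearly, while $\|\dot z\|_\infty$ and the arc-chord constant grow at most exponentially. Lemma 2.2(2) and induction on $m$ give global existence.

Let $m\ge2$. Lemma 2.1 also gives $\|\dot z\|_{C^{1/2}}\le Ce^{Ct}$. By (2.3),
$$
\partial_t\ddot z=\nabla u(z)\ddot z+\int\big(\nabla S([z])\dot z(\alpha)\big)\,\dot z(\beta)\wedge\dot z(\alpha)\,d\beta .
$$
Near the diagonal the integrand is at most $Ce^{Ct}|\alpha-\beta|^{-1/2}$. Hence $\|\ddot z\|_\infty\le Ce^{Ct}$, and (1.3) follows. ∎

### 2.3. Symmetries

The kernel $G$ is odd in $x_1$ and even in $x_2$. If $f$ is even in $x_1$, then the axis $\{x_1=0\}$ is invariant under the flow of $V[f]$, and $\nabla V[f]$ is diagonal on it. If $f$ is odd with respect to a horizontal line, then $V[f]$ is tangent to that line. All densities below are even in $x_1$.

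## 3. Maximal Growth of the Geometric Quantities of the Interface

### 3.1. Outline of the Proof Strategy

We work in a frame rising with speed $c$, in which the wall is the line $x_2=-\ell-ct$ for a large $\ell$. The light fluid above the wall consists of two drops close to $D$ and a set $B(t)$ of small area. Initially $B$ is a thin layer with a narrow finger that reaches up to the stagnation point.

Near that point, the particles which never leave form a curve $x_2=\varphi_t(x_1)$. We place the finger below this curve, touching it at $x_1=0$. Then the mass of $B(t)$ near the drops decays exponentially, and so does its effect on them. A small adjustment of the initial drops therefore makes them converge to $D$. We close this loop by a fixed point argument.

The gap between the finger and the curve will be about $|x_1|^p\sin^2(1/x_1)$. The flow stretches these oscillations into exponentially many filaments of unit size. The Key Lemma in Section 3.3 shows that contact of order $p$ forces $\varphi_0$ to have a Taylor expansion of order $p+\frac12$. This gain allows the initial finger to be smooth.

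### 3.2. Notations and Technical Lemmas

Let $D,U,c,\gamma$ be as in Theorem 1.3. Fix $R\ge2$ such that $U_2\le-c/2$ for $x_2\le-R$. Let $r<\frac12\operatorname{dist}(D,\{x_1=0\})$ be small, and set
$$
Z=\{|x_1|\le r,\ x_2\le r\}\cup\{x_2\le-R\},\qquad \nu=\min\{c/16,\gamma/4\}.
$$
Then let $\varepsilon$ be small depending on $r$, and put $\ell=\log(1/\varepsilon)$. We write $f^\sharp$ for the reflection of $f$ in the wall.

Let $\mathcal M$ be the set of $\mu:[0,\infty)\to L^\infty$ such that $0\le\mu\le1$, $\mu(t)$ is even in $x_1$ and supported in $Z\cap\{x_2\ge-\ell-ct\}$, and
$$
\int\mu(t)\le\varepsilon,\qquad\int e^{x_2/2}\mu(t)\le\varepsilon e^{-\nu t},\qquad\Big|\int g\,(\mu(t)-\mu(s))\Big|\le|t-s|\,\|\nabla g\|_\infty\quad(g\in C_c^1).
$$
We give $\mathcal M$ the topology of weak-$*$ convergence, locally uniform in time. It is convex and metrizable, and it is compact by the Arzelà–Ascoli theorem.

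The following result is proved in Section 5.

**Proposition 3.1.** *There is $\kappa\in(0,\nu)$ such that the following holds for small $\varepsilon$. To every $\mu\in\mathcal M$ one can assign a symmetric pair of smooth Jordan domains $D_\mu(t)$, $t\ge0$, which is transported by*
$$
v=v_\mu=V[f-f^\sharp]-ce_2,\qquad f=\mathbf 1_{D_\mu(t)}+\mu(t).
$$
*Its boundary is within $C\varepsilon e^{-\kappa t}$ of $\partial D$ in $C^1$. It depends continuously on $\mu$ in that norm, uniformly in $t$.*

In particular, $v_\mu$ depends continuously on $\mu$, locally uniformly in $(x,t)$. The wall is invariant under its flow. By (2.1) and Lemma 2.1,
$$
|v-U|+|\nabla(v-U)|\le\begin{cases}C\varepsilon^{1/2}&\text{above the wall},\\ C\varepsilon^{1/2}e^{-\kappa t/2}&\text{for }|x|\le1.\end{cases}\tag{3.1}
$$

Fix an even $\chi\in C_c^\infty(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$ and nonincreasing on $[0,1]$. With $A=\nabla U(0)$, define on $\mathbb R^2$
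$$
\tilde v=Ax+w,\qquad w=\chi\big(|x|/(20r)\big)\,(v-Ax).
$$
Then $\tilde v=v$ for $|x|\le10r$, and $w_1(0,x_2,t)=0$. Choosing $r$ and then $\varepsilon$ small, we have
$$
|\nabla w(x,t)|\le\min\Big\{\frac\gamma{20},\ C\big(|x|^{1/2}+e^{-\kappa t/2}\big)\Big\},\qquad\|\nabla w(t)\|_{C^{1/2}}\le C.\tag{3.2}
$$
Constants below never depend on $\mu$.

**Lemma 3.2.** *There are even $1$-Lipschitz functions $\varphi_t$, depending continuously on $\mu$, such that a trajectory of $\tilde v$ is bounded in forward time if and only if $x_2(t)=\varphi_t(x_1(t))$. They satisfy*
$$
|\varphi_t(0)|\le\frac r{100}e^{-\kappa t/2},\qquad|\varphi_t(\xi)-\varphi_t(0)|\le C|\xi|^{3/2}.\tag{3.3}
$$
*Along any trajectory, the depth $y(t)=\varphi_t(x_1(t))-x_2(t)$ has constant sign, $e^{\gamma t/2}|x_1|$ is nonincreasing, and $e^{-\gamma t/2}|y|$ is nondecreasing. If $s\le t$ and $|x_1(s)|,|y(t)|\le1$, then, up to constant factors,*
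$$
|x_1(t)|\approx e^{-\gamma(t-s)}|x_1(s)|,\qquad|y(t)|\approx e^{\gamma(t-s)}|y(s)|.\tag{3.4}
$$

*Proof.* The bounded trajectories with $x_1(s)=\xi$ are the bounded solutions of
$$
x_1(t)=e^{-\gamma(t-s)}\xi+\int_s^te^{-\gamma(t-\tau)}w_1(x(\tau),\tau)\,d\tau,\qquad x_2(t)=-\int_t^\infty e^{\gamma(t-\tau)}w_2(x(\tau),\tau)\,d\tau .
$$
By (3.2), this system is a contraction in the supremum norm, with constant less than $1/10$. Set $\varphi_s(\xi)=x_2(s)$. Evenness, the Lipschitz bound and continuity in $\mu$ follow. For $\xi=0$ we have $x_1\equiv0$, and the same argument with weight $e^{\kappa t/2}$ gives the first bound in (3.3).

Put $q_t=(0,\varphi_t(0))$ and $\psi_t=\varphi_t-\varphi_t(0)$. By symmetry and incompressibility,
$$
\tilde v(q_t+x,t)-\tilde v(q_t,t)=\lambda(t)(-x_1,x_2)+N(x,t),\qquad N(0,t)=0,\quad|\nabla N|\le C|x|^{1/2}.\tag{3.5}
$$
By (3.2), $\lambda\ge\gamma/2$ and $\int_0^\infty|\lambda-\gamma|\,dt\le C$. Along a bounded trajectory, $\frac d{dt}\psi_t(x_1)=\lambda\psi_t(x_1)+O(|x_1|^{3/2})$ and $|x_1|$ decreases. Integration from $t=\infty$ gives the second bound in (3.3).

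For a general trajectory, let $\Lambda(t)$ be the supremum of $|\nabla w|$ on the ball about $0$ of radius $2|x_1|+|y|+|q_t|$. Compare it at time $t$ with the bounded trajectory that has the same abscissa. Since $\varphi_t$ is $1$-Lipschitz, we get for almost every $t$
$$
|x_1'+\gamma x_1|\le\Lambda|x_1|,\qquad|y'-\gamma y|\le2\Lambda|y| .
$$
The monotonicity statements follow from $\Lambda\le\gamma/20$. Together with (3.2), they give $\int_s^t\Lambda\le C$ under the hypotheses of (3.4). This proves (3.4). ∎

Given $\mu$ and $d>0$, call a continuous even function $H:\mathbb T\to(-\ell,\infty)$ *admissible* if $H\le\varphi_0$ on $[-d,d]$ and $H=d-\ell$ elsewhere. Let $B(t)$ be the image of $B(0)=\{-\ell<x_2<H(x_1)\}$ under the flow of $v_\mu$.

**Lemma 3.3.** *Let $\varepsilon$ and then $d$ be small, and let $H$ be admissible.*

1. *A trajectory of $v$ starting in $\{|x_1|\le d,\ 0\le y<r\}$ is a trajectory of $\tilde v$ until its depth reaches $r$. From then on it stays in $\{x_2\le-r/4\}$. All other trajectories from $\overline{B(0)}$ stay in $\{x_2\le -r/4\}$ for all time.*
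2. *$t\mapsto\mathbf 1_{B(t)}$ belongs to $\mathcal M$.*

*Proof.* By Theorem 1.3(3), there is $T_1$ such that the flow of $U$ takes $\{0\}\times[-R,-r/2]$ below $-R-1$ in time $T_1$. Consider a trajectory of $v$ that lies in $[-d,d]\times[-R,-r/2]$ at some time. By (3.1) and Grönwall's inequality, it stays in $\{|x_1|\le r,\ x_2\le-r/4\}$ for a time $T_1$, and it is then below $-R$. Between the wall and $\{x_2=-R\}$ we have $v_2\le-c/4$.

A point with $|x_1|\le d$ and $y\ge r$ has $x_2\le-r/2$. Lemma 3.2 now gives (1), and also $B(t)\subset Z$.

We have $|B(t)|=|B(0)|\le C\ell d$. The points with $|x_1|\le d$ and $0\le y(0)\le re^{-\gamma t/4}$ have area at most $2dre^{-\gamma t/4}$. All other points of $B(0)$ with $y(0)<r$ reach depth $r$ by time $t/2$. So, outside that small set, $x_2(t)\le C-ct/8$. Hence
$$
\int_{B(t)}e^{x_2/2}dx\le C\ell d\,e^{-\nu t}.
$$
Since $v$ is bounded, (2) follows for small $d$. ∎

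### 3.3. Proof of a Key Lemma

**Lemma 3.4 (Key Lemma).** *Let $p>1$ with $2p\notin\mathbb Z$, and let $0<\sigma\le d$. Suppose that $H$ is admissible, that $\mu(t)=\mathbf 1_{B(t)}$, and that*
$$
\varphi_0(\xi)-H(\xi)\le3|\xi|^p\quad\text{for }|\xi|\le\sigma.
$$
*Then there is a polynomial $P$ of degree less than $p+\frac12$ such that*
$$
|\varphi_0(\xi)-P(\xi)|\le C(p,\sigma)|\xi|^{p+1/2}\quad\text{for }|\xi|\le1 .
$$
*The constant does not depend on $H$.*

In this subsection constants may depend on $p$ and $\sigma$, but not on $t$ or $H$. We study the solution near $q_t$ at the scale
$$
\delta_t=\delta_0e^{-\theta t},\qquad\theta=\gamma\,\frac{p+1}{p-1},
$$
where $\delta_0$ is a small multiple of $\sigma$. Since $\theta>\gamma$, checking the endpoint $s=p+\frac12$ shows that
$$
(s-\tfrac32)\theta<(s+1)\gamma\qquad\text{for all }s\le p+\tfrac12.\tag{3.6}
$$

We use pointwise classes in the spirit of Calderón and Zygmund [4]. A family of functions $f_t$ on $[-1,1]$ is *of class $T^s$* if $|f_t-Q_t|\le C|\xi|^s$ for polynomials $Q_t$ of degree less than $s$ whose coefficients are bounded by $C$. With $N$ from (3.5), put
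$$
n(\xi,t)=N(\xi,\psi_t(\xi),t).
$$
The Key Lemma follows from two propositions. The first is elliptic and the second is dynamical.

**Proposition 3.5.** *Let $1<s\le p$ and $2s\notin\mathbb Z$. If $\delta_t^{-1}\psi_t(\delta_t\,\cdot)$ is of class $T^s$, then $\delta_t^{-3/2}n(\delta_t\,\cdot,t)$ is of class $T^{s+1/2}$.*

**Proposition 3.6.** *Let $\frac32<s\le p+\frac12$. If $\delta_t^{-3/2}n(\delta_t\,\cdot,t)$ is of class $T^s$, then so is $\delta_t^{-3/2}\psi_t(\delta_t\,\cdot)$.*

Indeed, choose $s\in(1,\frac32)$ with $2(p-s)\in\mathbb Z$. By (3.3), the hypothesis of Proposition 3.5 holds for this $s$. Applying the two propositions in turn raises $s$ by $\frac12$, until it reaches $p+\frac12$. Taking $t=0$ proves Lemma 3.4.

#### 3.3.1. Proof of Proposition 3.5

Write $\delta=\delta_t$, and set
$$
\tilde\psi=\delta^{-1}\psi_t(\delta\,\cdot),\qquad\tilde B=\delta^{-1}(B(t)-q_t),\qquad\tilde N=\delta^{-3/2}N(\delta\,\cdot,t).
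$$
We first claim that, within the unit disk,
$$
\{x_2<\tilde\psi(x_1)-C|x_1|^p\}\subset\tilde B\subset\{x_2<\tilde\psi(x_1)\}.\tag{3.7}
$$
Follow a point of $B_\delta(q_t)$ backward in time. By (3.4), it keeps $|x_1|\le Ce^{\gamma t}\delta\le\sigma$ and $|y|\le2\delta$, so it stays where $\tilde v=v$. It lies outside $B(t)$ if $y\le0$, and inside if $y(0)>3|x_1(0)|^p$. By (3.4), the latter holds when $y(t)>Ce^{(p+1)\gamma t}|x_1(t)|^p$. Since $e^{(p+1)\gamma t}\le\delta^{1-p}$, this proves (3.7).

Let $P$ be the polynomial with $|\tilde\psi-P|\le C|\xi|^s$. Then $P(0)=0$, and by (3.5),
$$
|\tilde N(\xi,\tilde\psi(\xi))-\tilde N(\xi,P(\xi))|\le C|\xi|^{s+1/2}.
$$
So it suffices to expand $\tilde N(\xi,P(\xi))$ for small $|\xi|$.

Because $\mu=\mathbf 1_B$, we have $\Delta^2\tilde N=-2\delta^{1/2}\nabla^\perp\partial_1\mathbf 1_{\tilde B}$ in the unit disk. With $\chi=\chi(|x|)$, write
$$
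\tilde N=W+\delta^{1/2}S_0*\big(\chi\mathbf 1_{\{x_2<P(x_1)\}}\big)+\delta^{1/2}S_0*g,\qquad g=\chi\big(\mathbf 1_{\tilde B}-\mathbf 1_{\{x_2<P(x_1)\}}\big).
$$
The term $W$ is bounded and biharmonic in $B_{1/2}$. All its derivatives are therefore bounded in $B_{1/4}$.

At the point $(\xi,P(\xi))$, the first convolution equals
$$
\int_{\mathbb R}\int_0^\infty S_0\big(-\tau,\ P(\xi)-P(\xi+\tau)+\eta\big)\,\chi\big(|(\xi+\tau,\ P(\xi+\tau)-\eta)|\big)\,d\eta\,d\tau .
$$
Every $\xi$-derivative of $P(\xi)-P(\xi+\tau)$ is $O(|\tau|)$, while $\nabla^jS_0=O(|\tau|^{-j})$ here for $j\ge1$. So this integral has bounded derivatives of every order in $\xi$.

Finally, (3.7) and $s\le p$ give $\int_{B_a}|g|\le Ca^{s+1}$ for $a\le1$. Hence $\int|y|^{-s-1/2}|g(y)|\,dy\le C$. Let $j=\lfloor s+\frac12\rfloor$ and
$$
Q(x)=\sum_{|\beta|\le j}\frac{x^\beta}{\beta!}\int\partial^\beta S_0(-y)g(y)\,dy .
$$
This polynomial has bounded coefficients. We estimate $S_0*g(x)-Q(x)$ in two regions.

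For $|y|\ge2|x|$, the Taylor remainder of $S_0(x-y)$ is at most $C(|x|/|y|)^{j+1}\le C(|x|/|y|)^{s+1/2}$. For $|y|\le2|x|$, the terms with $|\beta|\ge1$ are also bounded by $C(|x|/|y|)^{s+1/2}$. The remaining terms $S_0(x-y)$ and $S_0(-y)$ contribute at most $C|x|^{s+1}\log(2/|x|)$, since $|g|\le1$.

Thus $|S_0*g-Q|\le C|x|^{s+1/2}$. Substituting $x=(\xi,P(\xi))$ completes the proof. ∎

#### 3.3.2. Proof of Proposition 3.6

By hypothesis, and since $|n|\le C|\xi|^{3/2}$, for $|\xi|\le\delta_t$ we have
$$
\Big|n(\xi,t)-\sum_{2\le j<s}n^j(t)\xi^j\Big|\le C\delta_t^{3/2-s}|\xi|^s,\qquad|n^j(t)|\le C\delta_t^{3/2-j}.\tag{3.8}
$$
Define $P_t(\xi)=\sum_{2\le j<s}a_j(t)\xi^j$ recursively by
$$
b_j=n_2^j-\sum_{i=2}^{j-1}i\,a_i\,n_1^{j+1-i},\qquad a_j(t)=-\int_t^\infty e^{-(j+1)\int_t^\tau\lambda}\,b_j(\tau)\,d\tau .
$$
By (3.6) and induction on $j$, the integrals converge and $|a_j|+|b_j|\le C\delta_t^{3/2-j}$.

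Let $\xi(t)$ be the abscissa of a bounded trajectory. Since $a_j'=(j+1)\lambda a_j+b_j$, formula (3.5) gives
$$
\frac d{dt}\big[(\psi_t-P_t)(\xi(t))\big]=\lambda\,(\psi_t-P_t)(\xi(t))+E(\xi(t),t),\qquad E=n_2-n_1\partial_\xi P_t-\sum_jb_j\xi^j .
$$
We claim that $|E|\le C\delta_t^{3/2-s}|\xi|^s$ for $|\xi|\le1$. For $|\xi|\le\delta_t$ this follows from (3.8), because the terms of degree less than $s$ cancel. For $\delta_t\le|\xi|\le1$, each term of $E$ obeys the bound separately.

By (3.4) and (3.6), $e^{-\gamma t}(\psi_t-P_t)(\xi(t))\to0$. We may therefore integrate from infinity. For $|\xi|\le\delta_t$ we obtain
$$
|\psi_t(\xi)-P_t(\xi)|\le C|\xi|^s\int_t^\infty e^{-(s+1)\gamma(\tau-t)}\delta_\tau^{3/2-s}\,d\tau\le C\delta_t^{3/2-s}|\xi|^s,
$$
using (3.6) once more. ∎

### 3.4. Proof of Theorem 1.1

**Step 1: The fixed point.** Let $p_n=\frac54+\frac n{10}$, so that $2p_n\notin\mathbb Z$. Let $d=d_0,d_1,\dots$ be positive numbers with $d_{n+1}\le d_n/8$, to be chosen in Step 2. Put $\chi_n=\chi(\cdot/d_n)$. If $k<\infty$, let $n_k$ be the first index with $p_{n_k}>2k$, and set $\chi_n=0$ for $n>n_k$ instead. Put $\zeta_n=\chi_n-\chi_{n+1}\ge0$.

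Choose $g_n\in C_c^\infty(\frac12,1)$ with $\int s^jg_n(s)\,ds=1$ for $0\le j\le n+2$, and define
$$
\Sigma_nf(\xi)=\int f(s\xi)g_n(s)\,ds .
$$
This operator fixes polynomials of degree at most $n+2$, and $\Sigma_nf$ is smooth for $\xi\ne0$. If $|f|\le|\xi|^a$, then $|\partial^j\Sigma_nf|\le C_{n,j}|\xi|^{a-j}$.

Given $\mu\in\mathcal M$, let $H_n(\xi)$ be the number closest to $\Sigma_n\varphi_0(\xi)$ subject to $|H_n(\xi)-\varphi_0(\xi)|\le|\xi|^{p_n+1/5}$. Set $H(0)=\varphi_0(0)$ and, for $\xi\neq0$,
$$
H=(1-\chi_0)(d-\ell)+\sum_n\zeta_n\Big(H_n-|\xi|^{p_n+1/5}-|\xi|^{p_n}\sin^2\frac1\xi\Big).\tag{3.9}
$$
This function is admissible. With $b(\xi)=\sum_n\zeta_n(\xi)|\xi|^{p_n}$, it satisfies
$$
b\sin^2\frac1\xi\le\varphi_0-H\le b\Big(\sin^2\frac1\xi+2|\xi|^{1/5}\Big)\qquad\text{for }0<|\xi|\le d/2.\tag{3.10}
$$

By Lemma 3.3, the map $\mu\mapsto\mathbf 1_B$ takes $\mathcal M$ into itself. It is continuous, because $H$ (in $L^1$) and the flow of $v_\mu$ depend continuously on $\mu$. By the Schauder–Tychonoff theorem it has a fixed point.

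At a fixed point, let $\rho=1-2\cdot\mathbf 1_{B(t)\cup D_\mu(t)}$ above the wall, and extend it oddly. In the original frame this solves (1.2). Its initial datum has the form stated in the theorem, with $h_0=H+\ell$.

**Step 2: Choice of the $d_n$ and regularity of $H$.** For $n\ge1$, (3.10) gives $\varphi_0-H\le3|\xi|^{p_{n-1}}$ on $|\xi|\le d_{n-1}/2$. (When $k<\infty$ we consider only $n\le n_k$.) So at any fixed point the Key Lemma provides a polynomial $P_n$, of degree at most $n+1$, with
$$
|\varphi_0-P_n|\le C_n|\xi|^{p_n+1/4}.
$$
Here $C_n$ depends only on $n$ and $d_{n-1}$, and not on $d_n,d_{n+1},\dots$. For $n=0$ the same bound follows from (3.3), with $C_0$ independent of $d_0$. Consequently
$$
|\partial^j(\Sigma_i\varphi_0-P_n)|\le C_n'|\xi|^{p_n+1/4-j}\qquad\text{for }0\le j\le p_n,\quad i\in\{n-1,n\},\ i\ge0,\tag{3.11}
$$
with the same dependence of the constants. We can therefore choose $d_0,d_1,\dots$ successively so small that every fixed point satisfies:

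- (a) $|\Sigma_n\varphi_0-\varphi_0|\le|\xi|^{p_n+1/5}$ for $|\xi|\le d_n$;
- (b) $\|\chi_n(\Sigma_n-\Sigma_{n-1})\varphi_0\|_{C^{\lfloor p_n\rfloor}}\le2^{-n}$ for $n\ge1$.

We also require:

- (c) $\omega(t)\le\gamma t/p_{n+1}$ whenever $e^{-\gamma t}\le d_n$.

By (a), $H_n=\Sigma_n\varphi_0$ on the support of $\zeta_n$. So $H$ is smooth away from $0$, and
$$
\sum_n\zeta_nH_n=\chi_0\Sigma_0\varphi_0+\sum_{n\ge1}\chi_n(\Sigma_n-\Sigma_{n-1})\varphi_0 .
$$
Near $0$, the $n$-th partial sum on the right equals $\Sigma_n\varphi_0$, which is $C^{\lfloor p_n\rfloor}$ by (3.11). The rest of the series converges in that space by (b). Hence this sum is $C^k$.

The $j$-th derivative of $\zeta_n|\xi|^{p_n}(|\xi|^{1/5}+\sin^2(1/\xi))$ is bounded by $C_jp_n^j|\xi|^{p_n-2j}$. At most two of the $\zeta_n$ are nonzero at any point. So the derivatives of order $j\le k$ of the remaining sum in (3.9) tend to $0$ as $\xi\to0$.

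Thus $H\in C^k$. By Proposition 2.3, the solution is $C^k$ for all time. Let $\Gamma_t^*$ be the image of the graph of $H$.

**Step 3: Height and curvature.** The curve $\Gamma_t^*$ contains $q_t$. In the original frame this point has height $\ell+ct+\varphi_t(0)\ge ct$.

The tangent at $q_t$ is horizontal, because $H$ is even and $\nabla v$ is diagonal on the axis. By Lemma 3.3(1) and (3.4), the part of $\Gamma_t^*$ within distance $r/10$ of $q_t$ lies in $\{|x_1|\le Ce^{-\gamma t}\}$. Let $\mathcal K^*$ be the maximal curvature of $\Gamma_t^*$. Along an arc of length $s=\min\{1/\mathcal K^*,r/10\}$ starting at $q_t$, the abscissa changes by at least $s/2$. Hence $s\le Ce^{-\gamma t}$, and $\mathcal K^*\ge C^{-1}e^{\gamma t}$ for large $t$.

**Step 4: Length.** The function $b$ is increasing on $(0,d/2]$. For small $\xi>0$, let $n$ be the least index for which $\zeta_n$ does not vanish identically on $[\xi,2\xi]$. Only $\zeta_n$ and $\zeta_{n+1}$ can be nonzero there, and $\xi\le d_n\le8^{-n}$. Therefore
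$$
b(\xi)\ge\xi^{p_{n+1}},\qquad b(2\xi)\le2^{p_n}\xi^{-1/10}b(\xi)\le4\xi^{-2/15}b(\xi).\tag{3.12}
$$

For large $t$, define $\xi_t$ by $b(\xi_t)=A_0e^{-\gamma t}$, where $A_0\ge1$ is a large constant. Consider the points $(\xi,H(\xi))$ with $\xi\in[\xi_t,2\xi_t]$.

If $\sin^2(1/\xi)=1$, the initial depth is at least $A_0e^{-\gamma t}$ by (3.10). By (3.4), the depth reaches $r$ before time $t$. By Lemma 3.3(1), the point lies in $\{x_2\le-r/4\}$ at time $t$.

If $\sin(1/\xi)=0$, the initial depth is at most $C\xi_t^{1/15}e^{-\gamma t}$ by (3.10) and (3.12). By (3.4), for large $t$ the point lies in $\{x_2\ge-r/8\}$ at time $t$.

The two kinds of points alternate at least $(\pi\xi_t)^{-1}-2$ times. Hence the length of $\Gamma_t^*$ is at least $C^{-1}\xi_t^{-1}$.

If $k<\infty$, then $\xi_t^{p_{n_k}}=A_0e^{-\gamma t}$ for large $t$, and $p_{n_k}<2k+1$. This is the claimed bound. If $k=\infty$, let $n$ be the index associated with $\xi_t$ above. Then
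$$
\xi_t^{p_{n+1}}\le A_0e^{-\gamma t}\le\xi_t\le d_n,
$$
and (c) gives $\xi_t^{-1}\ge A_0^{-1}e^{\gamma t/p_{n+1}}\ge A_0^{-1}e^{\omega(t)}$. ∎

## 4. A Traveling Pair of Drops

In this section we prove Theorem 1.3. The drops will have a small size $a$. We write
$$
a^{-1}G(ax)=G_a(x)+b_ax_1,\qquad b_a=\tfrac1{2\pi}\log\tfrac1a+O(1),
$$
where $G_a-G_0=O(a^2)$ in every $C^j$ norm on bounded sets. For $f$ supported in $B_2$ and even in each variable, set
$$
T_af(x)=\frac{G_a*f(x)}{x_1}=\int_0^1(\partial_1G_a*f)(sx_1,x_2)\,ds .
$$
We write $\langle\cdot\rangle$ for the mean over the unit circle.

We have $G_0*\mathbf 1_{B_1}=\partial_1\Phi$, where $\Phi$ is radial, $C^3$, and solves $\Delta^2\Phi=-2\cdot\mathbf 1_{B_1}$. Solving this equation gives
$$
g_0:=T_0\mathbf 1_{B_1}-\langle T_0\mathbf 1_{B_1}\rangle=\begin{cases}\frac18(1-|x|^2),&|x|\le1,\\ -\frac12\log|x|+\frac18(1-|x|^{-2}),&|x|\ge1.\end{cases}
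$$
This function is strictly decreasing in $|x|$, with radial derivative $-\frac14$ on the unit circle.

Let $X$ be the space of continuous functions on the unit circle that are even in $x_1$ and in $x_2$. For $\eta\in X$, let $\mathcal A\eta$ be the restriction to the circle of $T_0(\eta\,d\alpha)-\langle T_0(\eta\,d\alpha)\rangle$. For $x,x'\in B_2$ and $s,s'\in[\frac12,\frac32]$,
$$
\int_{\mathbb T}\big|\partial_1G_0(x-se^{i\alpha})-\partial_1G_0(x'-s'e^{i\alpha})\big|\,d\alpha\le C\big(|x-x'|+|s-s'|\big)^{1/2}.\tag{4.1}
$$
In particular, $\mathcal A$ is compact on $X$.

**Lemma 4.1.** *$I-4\mathcal A$ is invertible on $X$.*

*Proof.* It suffices to prove injectivity. If $\eta=4\mathcal A\eta$, then $\eta$ has mean zero and
$$
\tfrac14x_1\eta=x_1\mathcal H\eta-\mathcal H(x_1\eta)+\text{const}\cdot x_1,\qquad x_1=\cos\alpha .
$$
Here $\mathcal H$ is the operator with kernel $-\frac1{2\pi}\log|x-y|$ on the circle, whose symbol is $1/(2|j|)$ for $j\neq0$. Only even Fourier modes occur in $\eta$, and $\hat\eta_{-j}=\hat\eta_j$. For odd $j\ge3$ we obtain
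$$
\Big(1+\frac2{j(j+1)}\Big)\hat\eta_{j+1}=-\Big(1-\frac2{j(j-1)}\Big)\hat\eta_{j-1}.
$$
So $|\hat\eta_{2i}|$ tends to a positive multiple of $|\hat\eta_2|$ as $i\to\infty$. By the Riemann–Lebesgue lemma $\hat\eta_2=0$, and hence $\eta=0$. ∎

*Proof of Theorem 1.3.* Fix a large $R_1$, then a small $\delta$, and let $a\le\delta$. Consider the closed convex set of pairs $(\eta,n)\in X\times L^1(B_2)$ such that $n$ is even in each variable and
$$
\|\eta\|_\infty\le\delta,\qquad0\le n\le1,\qquad\int n\le\delta^3 .
$$
Put $E_\eta=\{se^{i\alpha}:0\le s<1+\eta(\alpha)\}$, $f=\mathbf 1_{E_\eta}-n$ and $g=T_af-\langle T_af\rangle$. The proof of Lemma 2.1 and (4.1) show that $g$ is bounded in $C^{1,1/2}(B_{R_1})$ and that
$$
\|g-g_0\|_{C^1(B_{R_1})}\le C\delta^{1/2},\qquad g=\mathcal A\eta+O(\delta^{3/2})\ \text{ on the unit circle}.\tag{4.2}
$$
It follows that $\{g>0\}\cap B_2=E_{\bar\eta}$, where $\bar\eta\in X$ is bounded in $C^1$ and $\bar\eta=4\mathcal A\eta+O(\delta^{3/2})$.

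At a critical point of $x_1g$ with $x_1>0$ we have $\partial_2g=0$ and $g+x_1\partial_1g=0$. For $g=g_0$, the only solution of these two equations in $\overline{B_2}\cap\{x_1\ge0\}$ is $(1/\sqrt3,0)$. There $x_1g_0=2\tau_0$, with $\tau_0=1/(24\sqrt3)$. By (4.2), every $\tau\in(0,\tau_0]$ is therefore a regular value of $x_1g$ on $E_{\bar\eta}\cap\{x_1>0\}$. These level sets are compact and mutually diffeomorphic. The one at level $\tau_0$ is a single closed curve, as it is for $g_0$, so they all are.

Fix $\tau\in(0,\tau_0]$, and let $\bar n$ be the indicator function of $\{0<|x_1|g\le\tau\}\cap B_2$. For small $\tau$ we have $\int\bar n\le C\tau^{1/2}\le\delta^3$. So the map
$$
(\eta,n)\mapsto\big((I-4\mathcal A)^{-1}(\bar\eta-4\mathcal A\eta),\ \bar n\big)
$$
preserves our convex set. It is continuous, since the level sets that bound the support of $\bar n$ have measure zero. It is compact, since $\mathcal A$ is compact and $g$ ranges over a precompact subset of $C^1$.

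By Schauder's theorem there is a fixed point. It satisfies $\eta=\bar\eta$ and $n=\bar n$. Thus $f$ is the indicator function of $\tilde D=\{|x_1|g>\tau\}\cap B_2$.

Let $D=a\tilde D$ and $c=a^2\big(b_a|\tilde D|+\langle T_af\rangle\big)$, which is positive for small $a$. Then $U=\nabla^\perp\Psi$, where $\Psi=G*\mathbf 1_D-cx_1$, and
$$
\Psi(ax)=a^3x_1g(x).
$$
This proves (1). Parametrize $\partial D_+$ counterclockwise by $z_*$ so that $U(z_*)=\varpi\dot z_*$ for a constant $\varpi\ne0$. If $z_*\in C^m$, then $U(z_*)\in C^m$ by Lemma 2.2, so $z_*\in C^{m+1}$. Hence $z_*$ is smooth.

On the axis, $U_2(0,ax_2)=a^2g(0,x_2)$. By (4.2), $g(0,\cdot)$ has exactly one zero in $[-R_1,0]$. It has positive derivative at this zero and is negative below it. For $x_2\le-R_1$, the bound $S_2(x)\le\frac1{2\pi}\log_+\frac1{|x|}+C$ gives
$$
a^{-2}U_2(0,ax_2)\le-\frac{|\tilde D|}{2\pi}\log(R_1-2)+C,
$$
with $C$ independent of $R_1$. The right side is negative if $R_1$ was chosen large. Translating vertically so that the zero lies at the origin proves (2) and (3). ∎

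## 5. Persistence of the Drops

In this section we prove Proposition 3.1. We do not need the drops to be stable, because we are free to choose their initial shape.

Let $z$ be close to $z_*$, and let $D(z)$ be the region enclosed by $z$ together with its reflection in the axis. Put
$$
F_+(z)=V[\mathbf 1_{D(z)}]\circ z-ce_2,\qquad J(z,t)=V\big[\mu-\mu^\sharp-\mathbf 1_{D(z)}^\sharp\big]\circ z .
$$
If $z$ solves
$$
\partial_tz+\varpi\partial_\alpha z=F_+(z)+J(z,t),\tag{5.1}
$$
then $z(\alpha+\varpi t,t)$ is a trajectory of $v_\mu$, with $D_\mu(t)=D(z(t))$.

The sources in $J$ stay a fixed distance away from $z$. By (2.1) and the definition of $\mathcal M$, both $J$ and its derivative in $z$ are bounded in $C^m$ by $C_m\varepsilon e^{-\nu t}$. Write $z=z_*+\eta$. By Lemma 2.2, equation (5.1) becomes
$$
\partial_t\eta=\mathcal L\eta+\mathcal N(\eta,t),\qquad\mathcal L=\mathcal L_0+\mathcal C,\qquad\mathcal L_0=-\varpi\partial_\alpha+\nabla U(z_*).
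$$
Here $\mathcal C$ is compact on each $C^m$, and for $\eta$ small in $C^m$,
$$
\|\mathcal N(0,t)\|_{C^m}\le C_m\varepsilon e^{-\nu t},\qquad\|\partial_\eta\mathcal N(\eta,t)\|_{C^m\to C^m}\le C_m\big(\|\eta\|_{C^m}+\varepsilon e^{-\nu t}\big).\tag{5.2}
$$

**Lemma 5.1.** *There exist $\kappa\in(0,\nu)$ and a finite rank projection $P$ with range in $C^\infty$, commuting with $e^{t\mathcal L}$, with the following property. For every $m\ge1$ there is $a_m>0$ such that, on $C^m$ and for $t\ge0$,*
$$
\|e^{t\mathcal L}P\|\le C_me^{-(\kappa+a_m)t},\qquad\|e^{-t\mathcal L}(I-P)\|\le C_me^{(\kappa-a_m)t}.
$$

*Proof.* Write $\eta=\eta_1\dot z_*+\eta_2\dot z_*^\perp/|\dot z_*|^2$. Since $\mathcal L_0\dot z_*=0$ and $\operatorname{tr}\nabla U=0$, the equation $\partial_t\eta=\mathcal L_0\eta$ reads
$$
(\partial_t+\varpi\partial_\alpha)\eta_2=0,\qquad(\partial_t+\varpi\partial_\alpha)\eta_1=q(\alpha)\eta_2,
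$$
with $q$ smooth. So $\|e^{t\mathcal L_0}\|\le C_m(1+|t|)$ for all real $t$, and the spectrum of $e^{\mathcal L_0}$ lies on the unit circle.

By Duhamel's formula, $e^{\mathcal L}-e^{\mathcal L_0}$ is compact. Moreover $e^{\mathcal L}$ is invertible. By the analytic Fredholm theorem, its spectrum in the open unit disk consists of isolated eigenvalues of finite multiplicity.

Choose $\kappa\in(0,\nu)$ so that the circle of radius $e^{-\kappa}$ avoids the spectrum for every $m$. This excludes only countably many values. Let $P$ be the Riesz projection for the interior of that circle. It has finite rank, and the resolvents for different $m$ agree on their common domain. Since $C^m$ is dense in $C^1$, the range of $P$ is independent of $m$. The two bounds follow from the spectral radius formula. ∎

*Proof of Proposition 3.1.* Following the Lyapunov–Perron method, consider for $t\ge T$ the equation
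$$
\eta(t)=e^{(t-T)\mathcal L}\eta_T+\int_T^te^{(t-s)\mathcal L}P\mathcal N(\eta(s),s)\,ds-\int_t^\infty e^{(t-s)\mathcal L}(I-P)\mathcal N(\eta(s),s)\,ds,\tag{5.3}
$$
where $\eta_T$ lies in the range of $P$.

Take $T=0$ and $\eta_T=0$. By (5.2) and Lemma 5.1, for small $\varepsilon$ the right side is a contraction on a small fixed ball in the norm $\sup_te^{\kappa t}\|\eta(t)\|_{C^1}$. Its fixed point has norm at most $C\varepsilon$ and solves (5.1).

If $\mu_i\to\mu$ in $\mathcal M$, the corresponding terms $J$ converge in $C^1$, locally uniformly in time. Since $\kappa<\nu$, they converge in the weighted norm as well. So $\eta$ depends continuously on $\mu$.

It remains to prove smoothness. Fix $m$. For every $T$, our solution satisfies (5.3) with $\eta_T=P\eta(T)$, and $\|\eta_T\|_{C^m}\le C_me^{-\kappa T}$. For large $T$, (5.2) shows that (5.3) is also a contraction on a small ball in the norm $\sup_{t\ge T}e^{\kappa(t-T)}\|\eta(t)\|_{C^m}$. By uniqueness of small solutions in the corresponding $C^1$ norm, the two solutions agree. Hence $\eta(t)\in C^m$ for $t\ge T$.

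Finally, $J$ is the composition of $z$ with a field that is smooth near the curve. Lemma 2.2(2) therefore propagates this regularity back to $t=0$, as in Proposition 2.3. ∎
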